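\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\ord}{ord}

\title[Tautological classes on strata of meromorphic differentials]{Universality and vanishing of tautological classes on strata of meromorphic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
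We study the tautological rings of strata of $\ell$-differentials beyond the stable range. If a stratum has at least $2g+1+k$ poles of order $\ell$, we show that its Chow ring contains the entire Chow ring of $\M_{g,k+1}$ modulo one $\psi$ class, whatever the other orders may be. For abelian differentials with one zero and at least $2g+1$ unordered simple poles, we identify the full Chow ring. With at least $8g/3+1$ poles of order $\ell$, we describe all tautological relations, in every degree, in terms of the moduli space of curves. We also prove vanishing theorems that apply to every signature. If no pole has order $\ell$, the tautological ring vanishes above degree $g/3+O(\sqrt g)$, which proves an asymptotic form of a conjecture of Chen and Larson. If some pole has order $\ell$, there is a relation in degree $\lfloor g/3\rfloor+1$ and the ring vanishes above degree $2g/3$, but it can be non-zero in degree $\lfloor g/2\rfloor$.
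\end{abstract}

\maketitle

\section{Introduction}

A meromorphic section of $K^{\otimes \ell}$ on a smooth complex curve defines a flat metric away from its zeros and poles. A pole of order exactly $\ell$ is a half-infinite cylinder in this metric. Such poles arise whenever a cylinder on a flat surface is stretched indefinitely, so they are unavoidable even in the study of holomorphic differentials. See \cite{BCGGM, CY} for background on moduli spaces of differentials and their topology.

Fix $g\geq 2$ and $\ell\geq 1$, and let $\mu=(m_1,\ldots,m_n)$ be a tuple of integers with sum $\ell(2g-2)$. The associated projectivized stratum is
\[
\P^\ell(\mu)=\Big\{(C,z_1,\ldots,z_n) : \O_C\big(\textstyle\sum m_iz_i\big)\cong K_C^{\otimes \ell}\Big\}\subset \M_{g,n}.
\]
It is smooth, and it has pure codimension $g$ as soon as some $m_i$ is negative \cite{BCGGM, Schmitt}. All Chow and cohomology groups below have rational coefficients.

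Let $\psi_i$ be the cotangent classes on $\M_{g,n}$, and let $\kappa_j$ be the kappa classes in the convention of \cite{AC}. We use the same symbols for their restrictions to the stratum. Let $\eta\in A^1(\P^\ell(\mu))$ be the first Chern class of the line bundle spanned by the $\ell$-differential. These classes generate the \emph{tautological ring} $R^*(\P^\ell(\mu))$. By \cite[Proposition 2.1]{Chen19}, they satisfy
\begin{equation}\label{basic}
\eta=(m_i+\ell)\psi_i \qquad\text{and}\qquad \kappa_j=(2g-2+n)(\eta/\ell)^j.
\end{equation}
Let $s$ be the number of entries of $\mu$ equal to $-\ell$. We always order the entries so that
\[
m_1=\cdots=m_s=-\ell \qquad\text{and}\qquad m_n>0.
\]
If $s=0$, the tautological ring is a quotient of $\qq[\eta]$. If $s>0$, then $\eta$, the $\kappa_j$ with $j \geq 1$, and the $\psi_i$ with $i>s$ all vanish, and the ring is a quotient of $\qq[\psi_1,\ldots,\psi_s]$.

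The problem is to find the relations. Chen and Larson \cite[Theorem 1.1]{CL} proved that there are none in degrees up to $g/3$ when $\mu$ has at least $4g/3+1$ simple zeros; see also \cite{Tosteson}. For $s=0$ they conjectured that $\eta^{\lfloor g/3\rfloor+1}=0$, and checked this for holomorphic abelian differentials with $g\leq 30$. For $s>0$ they asked for a method to produce relations among the $\psi_i$ \cite[Remark 5.3]{CL}. The general upper bound is the vanishing in degrees $\geq g$ inherited from $\M_{g,n}$ \cite{Looijenga, Ionel02, GV}.

Our first result shows that, when $s$ is large, passing to the stratum loses almost nothing. Label the markings of $\M_{g,k+1}$ by $p_0,p_1,\ldots,p_k$, and let $\N_{g,k}\to\M_{g,k+1}$ be the bundle of non-zero cotangent vectors at $p_0$. It is a classifying space for the pure mapping class group $\Gamma_{g,1}^k$ of a genus $g$ surface with one boundary component and $k$ punctures. We have
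\[
A^*(\N_{g,k})=A^*(\M_{g,k+1})/(\psi_0),
\]
and we write $R^*(\N_{g,k})$ for the subring generated by the $\psi$ and $\kappa$ classes. For $s>0$ and $k\leq s$, consider
\[
f_k\colon \P^\ell(\mu)\to\M_{g,k+1},\qquad (C,z_1,\ldots,z_n)\mapsto (C,z_n,z_1,\ldots,z_k).
\]
By \eqref{basic} we have $f_k^*\psi_0=0$, so $f_k^*$ is defined on $A^*(\N_{g,k})$.

\begin{thm}\label{thm:chow}
Let $k\geq 0$, and suppose that $\mu$ has $s\geq 2g+1+k$ poles of order $\ell$. Then
\[
f_k^*\colon A^*(\N_{g,k})\to A^*(\P^\ell(\mu))
\]
is injective. For abelian differentials with one zero and only simple poles, it induces an isomorphism
\[
A^*(\N_{g,k})\cong A^*\big(\P^1((-1)^s,2g-2+s)/\mathbb S_{s-k}\big),
\]
where $\mathbb S_{s-k}$ permutes the last $s-k$ poles.
\end{thm}

The theorem concerns all cycles, tautological or not, in all codimensions, and its first part makes no assumption on the zeros. We prove it in Section \ref{sec:chow}. The reciprocal of a differential with simple poles is a vector field with simple zeros, and such vector fields form an open subset of a vector bundle over $\N_{g,k}$. We excise the discriminant from this bundle, as Chen and Larson do for differentials with simple zeros. The new phenomenon is that every cycle on the discriminant pushes forward to zero.

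Theorem \ref{thm:chow} leads to a description of all relations among $\psi_1,\ldots,\psi_s$.

\begin{thm}\label{thm:presentation}
Suppose that $\mu$ has $s>0$ poles of order $\ell$. The surjection
\begin{equation}\label{pres}
f_s^*\colon R^*(\N_{g,s})/(\kappa_1,\kappa_2,\ldots)\to R^*(\P^\ell(\mu))
\end{equation}
is an isomorphism in degrees $*\leq s-2g-1$. If $s\geq 8g/3+1$, it is an isomorphism in all degrees.
\end{thm}

For $s\geq 8g/3+1$, the tautological ring therefore depends only on $g$ and $s$. It is computed from $R^*(\N_{g,s})$, and it contains $R^*(\N_{g,k})$ for every $k\leq s-2g-1$. In this sense strata with many poles of order $\ell$ are universal: finding their tautological relations is equivalent to finding those on all of the spaces $\N_{g,k}$.

Next we give explicit relations. These hold for any positive number of poles of order $\ell$.

\begin{thm}\label{thm:psi}
Suppose that $\mu$ has $s>0$ poles of order $\ell$.
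\begin{enumerate}
\item The classes $\psi_1,\ldots,\psi_s$ satisfy a non-trivial relation in degree $\lfloor g/3\rfloor+1$.
\item We have $\psi_1^{k_1}\cdots\psi_s^{k_s}=0$ whenever $\sum\lceil 3k_i/2\rceil>g$. In particular, $R^d(\P^\ell(\mu))=0$ for $d>2g/3$.
\item If $s=1$, then $R^d(\P^\ell(\mu))=0$ for $d>g/3$. If $s=2$, then $R^d(\P^\ell(\mu))=0$ for $d>(4g+3)/9$.
\item If $s\geq 5g/2+1$, then there are no relations in degrees $*\leq g/3$, and $\psi_1\cdots\psi_k\neq 0$ if and only if $k\leq g/2$.
\end{enumerate}
\end{thm}

Part (1) shows that the range $*\leq g/3$ in \cite[Theorem 1.1]{CL} cannot be enlarged for any stratum with a pole of order $\ell$. Part (4) shows that the ring can persist far beyond its first relation. Parts (1)--(3) are proved in Section \ref{sec:psi}. Part (4) and Theorem \ref{thm:presentation} are proved in Section \ref{sec:ring}.

Without poles of order $\ell$, the tautological ring ends soon after degree $g/3$.

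\begin{thm}\label{thm:eta}
Suppose that $m_i\neq-\ell$ for all $i$. Then $\eta^d=0$ in $A^d(\P^\ell(\mu))$ whenever
\[
3d\geq g+4+\sqrt{8g+17}.
\]
\end{thm}

This proves \cite[Conjecture 1.4]{CL} up to an error $O(\sqrt g)$ that is uniform in $\ell$ and $\mu$. The leading term is optimal by \cite[Theorem 1.1]{CL}. The method of \cite{CL} is to restrict a relation of Ionel \cite{Ionel05} to the stratum, which leaves a coefficient depending on $\mu$ that has to be shown non-zero. In Section \ref{sec:eta} we avoid this difficulty. We mark additional regular points and combine many of Pixton's relations so that the dependence on $\mu$ disappears. A zero estimate for a Riccati equation shows that such a combination exists.

\begin{rem}
Theorem \ref{thm:eta} does not decide the conjecture in its exact form. For large $s$, Theorem \ref{thm:psi} places the top degree of the tautological ring between $\lfloor g/2\rfloor$ and $2g/3$, and we do not determine it. We also obtain no lower bounds for holomorphic abelian differentials. For these, Chen \cite{Chen26} recently proved that $\eta\neq0$ on every non-hyperelliptic component with $g\geq 6$. For tautological rings of compactified strata in genus one, see \cite{Devkota}.
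\end{rem}

\section{The Chow ring of strata with many poles of order $\ell$}\label{sec:chow}

Throughout this section, we fix $k\geq 0$ and $s\geq 2g+1+k$, and we set $N=2g-2+s$.

\subsection{Relating the stratum to a vector bundle}
Let $\pi\colon\C\to\N_{g,k}$ be the universal curve, with relative canonical bundle $\omega$. Let $\sigma_0,\ldots,\sigma_k$ be its sections and $D_0,\ldots,D_k$ their images. The line bundle
\[
\L=\omega^{-1}(ND_0-D_1-\cdots-D_k)
\]
has degree $s-k\geq 2g+1$ on each fiber, so it has no higher cohomology there and is relatively very ample. Let $V$ be the total space of the vector bundle $\pi_*\L$. We define $X\subset V$ to be the open substack of sections that have only simple zeros and do not vanish at any of $p_0,\ldots,p_k$.

\begin{lem}\label{lem:X}
The pullback $A^*(\N_{g,k})\to A^*(X)$ is an isomorphism.
\end{lem}

\begin{proof}
We have $A^*(\N_{g,k})\cong A^*(V)$ by homotopy invariance. By excision, it remains to show that every cycle on $V\smallsetminus X$ pushes forward to zero on $V$. Write
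\[
V\smallsetminus X=A_0\cup\cdots\cup A_k\cup B,
\]
where $A_i$ consists of the sections vanishing at $p_i$, and $B$ of those vanishing to order at least two at some point. Since $\sigma_i^*[D_i]=-\psi_i$, and $\psi_0=0$ on $\N_{g,k}$, we have
\begin{equation}\label{trivial}
\sigma_0^*c_1(\L)=-(N+1)\psi_0=0,\qquad \sigma_i^*c_1(\L)=-\psi_i+\psi_i=0\quad (1\leq i\leq k).
\end{equation}

The locus $A_i$ is the kernel of the surjection $\pi_*\L\to\sigma_i^*\L$. It is a subbundle of $V$, so every class on $A_i$ is restricted from $V$. By the projection formula, the image of its pushforward is the ideal generated by $[A_i]=\sigma_i^*c_1(\L)$, which is zero.

For $B$ we mark the multiple zero, following \cite[Section 3]{CL}. By relative very ampleness, evaluation is a surjection $\pi^*\pi_*\L\to P^1(\L)$ onto the bundle of relative first order principal parts. Its kernel is a subbundle
\[
\tilde B\subset V\times_{\N_{g,k}}\C
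\]
over $\C$, so every class on $\tilde B$ is restricted from $V\times_{\N_{g,k}}\C$. The bundle $P^1(\L)$ is an extension of $\L$ by $\L\otimes\omega$. Hence \eqref{trivial} gives
\[
[\tilde B]=c_1(\L)\,c_1(\L\otimes\omega)=c_1(\L)\cdot(N[D_0]-[D_1]-\cdots-[D_k])=0.
\]
Thus the pushforward from $\tilde B$ to $V\times_{\N_{g,k}}\C$ is zero, and so is the pushforward from $\tilde B$ to $V$. The map $\tilde B\to B$ is proper and surjective, so it is surjective on rational Chow groups. Therefore the pushforward from $B$ to $V$ is zero as well.
\end{proof}

\begin{lem}\label{lem:onezero}
Let $Y=\P^1((-1)^s,N)/\mathbb S_{s-k}$. Then $f_k^*\colon A^*(\N_{g,k})\to A^*(Y)$ is an isomorphism.
\end{lem}

\begin{proof}
A point of $Y$ is a pointed curve $(C,p_0,\ldots,p_k)$ together with a reduced divisor in the linear system $|Np_0-p_1-\cdots-p_k-K_C|$ that avoids the markings. Thus $Y$ is an open substack of a projective bundle over $\M_{g,k+1}$. The map $X\to Y$ that sends a section to its divisor of zeros is a $\mathbb G_m^2$-torsor. One factor records the cotangent vector at $p_0$. The other records the section, or equivalently its reciprocal, which is a differential with the prescribed zero and poles. It follows that
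\[
A^*(X)=A^*(Y)/(\psi_0,\eta).
\]
By \eqref{basic}, both $\psi_0$ and $\eta$ vanish on the finite \'etale cover $\P^1((-1)^s,N)$ of $Y$, so they vanish on $Y$. Hence $A^*(Y)\cong A^*(X)$, and the claim follows from Lemma \ref{lem:X}.
\end{proof}

\subsection{Merging the remaining zeros and poles}
The next lemma reduces a general signature to the case of one zero.

\begin{lem}\label{lem:merge}
Suppose that $n\geq s+2$ and $m_{n-1}+m_n>0$, and let
\[
\mu'=(m_1,\ldots,m_{n-2},m_{n-1}+m_n).
\]
If $\alpha\in A^*(\M_{g,k+1})$ satisfies $f_k^*\alpha=0$ on $\P^\ell(\mu)$, then $f_k^*\alpha=0$ on $\P^\ell(\mu')$.
\end{lem}

\begin{proof}
Let $\mathcal U\supset\M_{g,n}$ be the stack of smooth curves with $n$ points that are distinct, except that $z_{n-1}=z_n$ is allowed. It is open in the universal curve over $\M_{g,n-1}$. The locus $z_{n-1}=z_n$ is a Cartier divisor $D\cong\M_{g,n-1}$ whose normal bundle has class $-\psi$, where $\psi$ is the cotangent class at the merged point. The map $f_k$ extends to $\mathcal U$.

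The line bundle $K_C^{-\ell}(\sum m_iz_i)$ defines a section of the relative Jacobian over $\mathcal U$. Let $W$ be its zero scheme. It is locally cut out by $g$ equations, so all of its components have dimension at least $2g-3+n$. The reductions of $W\smallsetminus D$ and $W\cap D$ are $\P^\ell(\mu)$ and $\P^\ell(\mu')$. These strata are smooth of pure dimensions $2g-3+n$ and $2g-4+n$, because both signatures have a negative entry. Hence $W$ is pure-dimensional, and none of its components lies in $D$.

The irreducible components of $\P^\ell(\mu)$ are disjoint, so $f_k^*\alpha\cap[W]$ restricts to zero on $W\smallsetminus D$, whatever their multiplicities in $W$. By excision it is the pushforward of a class $\beta\in A_*(W\cap D)$. Intersecting with $D$ gives
\[
f_k^*\alpha\cap (D\cdot[W])=-\psi\cap\beta \qquad\text{in } A_*(W\cap D)=A_*(\P^\ell(\mu')).
\]
The signature $\mu'$ has a pole of order $\ell$, and its last entry is positive, so $\psi=0$ on $\P^\ell(\mu')$ by \eqref{basic}. The cycle $D\cdot[W]$ is a sum of all the connected components of $\P^\ell(\mu')$ with positive coefficients. Thus $f_k^*\alpha$ vanishes on each of them.
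\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chow}]
The second assertion is Lemma \ref{lem:onezero}. For the first, reorder the entries so that $m_{s+1}\leq\cdots\leq m_{n-1}$. Then $m_j+\cdots+m_n>0$ for every $j>s$. Indeed, this sum is at least $m_n$ if $m_j\geq0$, and it is at least $m_{s+1}+\cdots+m_n=\ell N$ if $m_j<0$.

Suppose that $f_k^*\alpha=0$ on $\P^\ell(\mu)$. Repeated use of Lemma \ref{lem:merge} shows that $f_k^*\alpha=0$ on $\P^\ell((-\ell)^s,\ell N)$. This stratum contains $\P^1((-1)^s,N)$, which is a finite \'etale cover of $Y$. Hence $f_k^*\alpha=0$ on $Y$, and $\alpha$ is zero in $A^*(\N_{g,k})$ by Lemma \ref{lem:onezero}.
\end{proof}

\section{Relations among the $\psi$ classes}\label{sec:psi}

\subsection{Pixton's relations on $\M_{g,n}$}
Consider the Faber--Zagier series
\[
\mathsf B_0(T)=\sum_{m\geq0}b_mT^m,\qquad \mathsf B_1(T)=\sum_{m\geq 0}\frac{1+6m}{1-6m}\,b_mT^m,\qquad b_m=(-1)^m\frac{(6m)!}{(2m)!(3m)!}.
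\]
With $b_{-1}=0$, their coefficients satisfy
\begin{equation}\label{rec}
m\,b_m=-432\,(m-\tfrac16)(m-\tfrac56)\,b_{m-1}\qquad(m\geq0).
\end{equation}
Write $\log\mathsf B_0=\sum_{j\geq1}\gamma_jT^j$. We denote by $[\,\cdot\,]_d$ the degree $d$ part of a class, or the coefficient of $T^d$ in a power series. The following relations were conjectured by Pixton. They were proved in cohomology by Pandharipande, Pixton and Zvonkine \cite[Theorem 1]{PPZ}, and in the Chow ring by Janda \cite{Janda}.

\begin{thm}\label{thm:pixton}
Let $a_1,\ldots,a_n\in\{0,1\}$, and suppose that $3d-g-1-\sum a_i$ is even and non-negative. Then
\[
\Big[\exp\Big(-\sum_{j\geq1}\gamma_j\kappa_j\Big)\prod_{i=1}^n\mathsf B_{a_i}(\psi_i)\Big]_d=0\qquad\text{in }A^d(\M_{g,n}).
\]
\end{thm}

To obtain this form, restrict the class $\mathcal R^d_{g,A}$ of \cite{PPZ} to $\M_{g,n}$, where only the graph without edges contributes. Its vertex factor is the displayed exponential, by the standard formula for pushforwards of products of $\psi$ classes \cite{AC, KMZ}. The parity condition at the vertex is $d+\sum a_i\equiv g-1\pmod 2$. Together with the inequality $3d>g-1+\sum a_i$ of \cite{PPZ}, this is our hypothesis. Restrictions of related systems of relations to $\M_{g,n}$ were used in \cite{CGJZ, KLLS} to reprove the vanishing in degrees $\geq g$.

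\subsection{Relations modulo the kappa classes}
For $s>0$, let
\[
\overline R^*_s=R^*(\N_{g,s})/(\kappa_1,\kappa_2,\ldots).
\]
This ring is generated by $\psi_1,\ldots,\psi_s$. If $\varphi$ is a map of moduli spaces of smooth curves that forgets a set $I$ of markings, then by \cite{AC} we have
\begin{equation}\label{forget}
\varphi^*\psi_i=\psi_i \quad (i \notin I) \qquad\text{and}\qquad \varphi^*\kappa_j=\kappa_j-\sum_{i\in I}\psi_i^j.
\end{equation}
Together with \eqref{basic}, this shows that $f_s^*\kappa_j=0$ for $j\geq1$. Hence \eqref{pres} is well defined and surjective. We will prove all of our relations in $\overline R^*_s$.

For $w\geq0$, let $U_w\subset\qq[[T]]$ be the span of the series $T^b\mathsf B_a$ with $a\in\{0,1\}$, $b\geq 0$ and $a+3b\leq w$. Note that $TU_w\subset U_{w+3}$.

\begin{lem}\label{lem:U}
If $F_i\in U_{w_i}$ for $1\leq i\leq s$ and $\sum w_i\leq 3d-g-1$, then
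\[
[F_1(\psi_1)\cdots F_s(\psi_s)]_d=0\qquad\text{in }\overline R^d_s.
\]
\end{lem}

\begin{proof}
We may assume that $F_i=T^{e_i}\mathsf B_{a_i}$ with $a_i+3e_i\leq w_i$. Set $d'=d-\sum e_i$, so that $3d'-g-1-\sum a_i\geq0$. Let $a_0\in\{0,1\}$ have the parity of this number. Apply Theorem \ref{thm:pixton} on $\M_{g,s+1}$ in degree $d'$, with exponents $a_0,a_1,\ldots,a_s$. In $\overline R^*_s$, the exponential and the factor $\mathsf B_{a_0}(\psi_0)$ are both equal to $1$. Multiplying the resulting relation by $\prod\psi_i^{e_i}$ proves the lemma.
\end{proof}

To use Lemma \ref{lem:U}, we find elements of $U_w$ by partial fractions. Let
\[
(c_1,c_2,c_3,c_4,\ldots)=(\tfrac16,\tfrac56,\tfrac76,\tfrac{11}6,\ldots),\qquad c_{j+2}=c_j+1,
\]
and define
\[
H_0=\mathsf B_0,\qquad H_j=\sum_{m\geq0}\frac{b_m}{m-c_j}\,T^m\quad(j\geq1).
\]

\begin{lem}\label{lem:H}
For every $k\geq 0$ we have $H_k\in U_{\lfloor 3k/2\rfloor}$. Moreover, $U_{\lfloor 3k/2\rfloor}$ contains a series that vanishes to order exactly $k$ at $T=0$.
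\end{lem}

\begin{proof}
We have $\mathsf B_1=-H_0-\frac13H_1$, so $H_1\in U_1$. By \eqref{rec}, the coefficients of $T^m$ in $TH_0$, and in $TH_j$ for $j\geq1$, are
\[
\frac{-m\,b_m}{432(m-c_1)(m-c_2)}\qquad\text{and}\qquad\frac{-m\,b_m}{432(m-c_1)(m-c_2)(m-c_{j+2})}.
\]
Expand the rational functions of $m$ in partial fractions. The first shows that $TH_0$ is a combination of $H_1$ and $H_2$ in which $H_2$ occurs, so $H_2\in U_3$. The second shows that $TH_j$ is a combination of $H_1$, $H_2$ and $H_{j+2}$ in which $H_{j+2}$ occurs. The first claim follows by induction.

For the second claim, consider
\[
\sum_{m\geq0}\frac{m(m-1)\cdots(m-k+1)}{(m-c_1)(m-c_2)\cdots(m-c_k)}\,b_mT^m.
\]
This series has order exactly $k$, and it is a linear combination of $H_0,\ldots,H_k$.
\end{proof}

\begin{prop}\label{prop:psi}
Parts {\rm(1)--(3)} of Theorem \ref{thm:psi} hold in $\overline R^*_s$, and hence in $R^*(\P^\ell(\mu))$.
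\end{prop}

\begin{proof}
For $d>g/3$, Lemma \ref{lem:U} with all $w_i=0$ gives
\begin{equation}\label{first}
[\mathsf B_0(\psi_1)\cdots\mathsf B_0(\psi_s)]_d=0.
\end{equation}
The coefficient of $\psi_1^d$ here is $b_d\neq0$. This proves (1) and the case $s=1$ of (3).

For (2), let $d=\sum k_i$. The hypothesis is equivalent to $\sum\lfloor 3k_i/2\rfloor\leq 3d-g-1$. By Lemma \ref{lem:H}, we can choose $F_i\in U_{\lfloor 3k_i/2\rfloor}$ of order exactly $k_i$. The left side of the relation in Lemma \ref{lem:U} is then a non-zero multiple of $\prod\psi_i^{k_i}$.

Finally, let $s=2$ and $9d>4g+3$. Put $k_1=\lceil d/2\rceil$ and $k_2=\lfloor d/2\rfloor$. Then
\[
\lfloor 3k_i/2\rfloor\leq \tfrac34(d+1)<3d-g.
\]
Lemma \ref{lem:U} therefore applies to the pairs $(H_j,H_0)$ for $j\leq k_1$ and $(H_0,H_j)$ for $j\leq k_2$. It gives
\[
\sum_{m=0}^d h(m)\,b_mb_{d-m}\,\psi_1^m\psi_2^{d-m}=0
\]
for every $h$ in the span of the functions
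\[
1,\qquad \frac1{m-c_j}\quad(1\leq j\leq k_1),\qquad \frac1{d-m-c_j}\quad(1\leq j\leq k_2).
\]
Their $d$ poles are not integers, and they are distinct because $c_j<j/2$. The span consists of all quotients $p(m)/q(m)$ with $\deg p\leq d$, where $q$ is the monic polynomial with these $d$ roots. So $h$ can take arbitrary values at $m=0,\ldots,d$, and every monomial of degree $d$ vanishes.
\end{proof}

\begin{rem}
The kappa classes of $\M_{g,n}$ vanish on these strata, but those of $\M_g$ need not. By \eqref{forget}, they pull back to $-(\psi_1^j+\cdots+\psi_s^j)$. When $3d-g-1$ is even, \eqref{first} is the pullback of a Faber--Zagier relation on $\M_g$.
\end{rem}

\section{The tautological ring of strata with many poles of order $\ell$}\label{sec:ring}

Theorem \ref{thm:chow} remembers only some of the poles. The others will be accounted for by the kappa classes, with the help of the symmetric group.

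\begin{proof}[Proof of Theorem \ref{thm:presentation}]
Fix $d\leq s-2g-1$, and let $W$ be the space of homogeneous polynomials of degree $d$ in $x_1,\ldots,x_s$. Let $J'\subseteq J\subseteq W$ be the kernels of the maps to $\overline R^d_s$ and to $R^d(\P^\ell(\mu))$ given by $x_i\mapsto\psi_i$. Both are stable under $\mathbb S_s$, and we must show that they are equal.

Let $\mathbb S_{s-d}$ permute $x_{d+1},\ldots,x_s$. A monomial of degree $d$ involves at most $d$ variables, so the representation $W$ of $\mathbb S_s$ is generated by its $\mathbb S_{s-d}$-invariants. The same is true of $J$, which is a direct summand of $W$. It therefore suffices to show that every $\mathbb S_{s-d}$-invariant $Q\in J$ lies in $J'$.

Write $Q=G(x_1,\ldots,x_d,q_1,q_2,\ldots)$, where $q_j=\sum_{i>d}x_i^j$ and $G$ is weighted homogeneous of degree $d$. Set
\[
\alpha=G(\psi_1,\ldots,\psi_d,-\kappa_1,-\kappa_2,\ldots)\in R^d(\N_{g,d}).
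\]
By \eqref{forget}, the image of $\alpha$ in $\overline R^d_s$ is $Q(\psi_1,\ldots,\psi_s)$. Its image on the stratum is $f_d^*\alpha$, which is zero because $Q\in J$. Theorem \ref{thm:chow} with $k=d$ now gives $\alpha=0$. Hence $Q\in J'$.

If $s\geq 8g/3+1$, this argument covers all $d\leq 2g/3$. In higher degrees, both sides of \eqref{pres} vanish by Proposition \ref{prop:psi}.
\end{proof}

\begin{lem}\label{lem:product}
If $2k\leq g$, then $\psi_1\cdots\psi_k\neq0$ in $H^{2k}(\N_{g,k})$.
\end{lem}

\begin{proof}
First let $g=2$ and $k=1$. For a curve $C$ of genus two, the kernel of
\[
H^2(C\times C)\to H^2(C\times C\smallsetminus\Delta)
\]
is spanned by the class of the diagonal $\Delta$. This class and the two pullbacks of $K_C$ are linearly independent. Hence $\psi_0$ and $\psi_1$ are independent in $H^2(\M_{2,2})$. By the Gysin sequence, $\psi_1\neq0$ in $H^2(\N_{2,1})=H^2(\Gamma_{2,1}^1)$.

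In general, choose $k$ disjoint subsurfaces, each of genus two with one boundary component and one puncture. Extension by the identity defines a homomorphism $(\Gamma_{2,1}^1)^k\to\Gamma_{g,1}^k$. It pulls $\psi_i$ back to the $\psi$ class of the $i$th factor, so the lemma follows from the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:psi}]
By Proposition \ref{prop:psi}, only part (4) remains. The stable cohomology of $\Gamma_{g,1}^s$ is the polynomial ring $\qq[\kappa_1,\kappa_2,\ldots,\psi_1,\ldots,\psi_s]$ \cite{MW, BT}. It injects into $H^*(\Gamma_{g,1}^s)$ in cohomological degrees at most $2g/3$ \cite{Boldsen, Wahl}. Thus $\overline R^*_s$ agrees with $\qq[\psi_1,\ldots,\psi_s]$ in degrees $*\leq g/3$. By Theorem \ref{thm:presentation}, so does $R^*(\P^\ell(\mu))$.

If $k\leq g/2$, then $s\geq 2g+1+k$, so $\psi_1\cdots\psi_k\neq0$ by Lemma \ref{lem:product} and Theorem \ref{thm:chow}. If $k>g/2$, the product vanishes by part (2).
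\end{proof}

\begin{example}
Let $g=2$ and $s\geq 6$. The ring vanishes above degree one, and \eqref{first} gives $\sum\psi_i=0$. The quotient of the permutation representation of $\mathbb S_s$ by this relation is irreducible, and $\psi_1\neq0$. Hence
\[
R^*(\P^\ell(\mu))=\qq[\psi_1,\ldots,\psi_s]\big/\big((\psi_1+\cdots+\psi_s)+(\psi_1,\ldots,\psi_s)^2\big).
\]
Now let $g=3$ and $s\geq9$. There are no linear relations, and $\psi_i\psi_j=0$ for $i\neq j$. Apply Lemma \ref{lem:U} with $d=2$, with $F_i=\mathsf B_1-\mathsf B_0=144T-60480T^2+\cdots$ for one index $i$, and with $\mathsf B_0$ for the others. This gives $\psi_i^2=0$, so
\[
R^*(\P^\ell(\mu))=\qq[\psi_1,\ldots,\psi_s]/(\psi_1,\ldots,\psi_s)^2.
\]
\end{example}

\section{A uniform upper bound on the vanishing degree of $\eta$}\label{sec:eta}

In this section, we assume that $m_i\neq-\ell$ for all $i$. Define
\[
F_\mu(T)=\mathsf B_0(T)^{-(2g-2+n)}\prod_{i=1}^n\mathsf B_0\Big(\frac{\ell\, T}{m_i+\ell}\Big)
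\qquad\text{and}\qquad r(T)=\frac{\mathsf B_1(T)}{\mathsf B_0(T)}.
\]
Up to rescaling $T$, the series $F_\mu$ is the one studied in \cite[Section 5]{CL}. All that we will use about it is that $F_\mu(0)=1$.

Let $S=\qq[u,x,w]$, graded by $\deg u=1$, $\deg x=2$ and $\deg w=3$. Write $S_e$ for its part of degree $e$. We define a ring homomorphism
\[
\phi\colon S\to\qq[[T]],\qquad \phi(u)=r,\quad \phi(x)=1,\quad\phi(w)=T.
\]

\subsection{Relations from regular points}

\begin{lem}\label{lem:regular}
For every $j\geq 0$, the pullback $A^*(\P^\ell(\mu))\to A^*(\P^\ell(\mu,0^j))$ is injective.
\end{lem}

\begin{proof}
By induction we may take $j=1$. Then $\P^\ell(\mu,0)$ is the complement of the sections $D_1,\ldots,D_n$ in the universal curve $\pi\colon\C\to\P^\ell(\mu)$. If $\alpha$ pulls back to zero on this complement, then $\pi^*\alpha$ is pushed forward from the $D_i$. The line bundle $\omega(\sum D_i)$ is trivial on each $D_i$, so
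\[
(2g-2+n)\,\alpha=\pi_*\big(\pi^*\alpha\cdot c_1(\omega(\textstyle\sum D_i))\big)=0.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:eta}
If $P\in S_{3d-g-1}$, then $[F_\mu\,\phi(P)]_d\cdot\eta^d=0$ in $A^d(\P^\ell(\mu))$.
\end{prop}

\begin{proof}
We may assume that $P=u^jx^cw^b$, where $j+2c+3b=3d-g-1$. Apply Theorem \ref{thm:pixton} on $\M_{g,n+j}$ in degree $d-b$, with $a_i=0$ at the first $n$ points and $a_i=1$ at the last $j$. The hypothesis holds because $3(d-b)-g-1-j=2c$.

Restrict this relation to $\P^\ell(\mu,0^j)$ and use \eqref{basic}. The exponential becomes $\mathsf B_0(\eta/\ell)^{-(2g-2+n+j)}$, and each of the last $j$ points contributes $\mathsf B_1(\eta/\ell)$. We obtain
\[
[F_\mu\, r^j]_{d-b}\cdot\eta^{d-b}=0.
\]
By Lemma \ref{lem:regular}, the same relation holds on $\P^\ell(\mu)$. Multiplying by $\eta^b$ proves the claim.
\end{proof}

If $\phi(P)$ vanishes to order exactly $d$, then the coefficient in Proposition \ref{prop:eta} is non-zero for every $\mu$. A dimension count easily produces a polynomial $P$ of degree $O(\sqrt d)$ for which the order is at least $d$. To make it exactly $d$, we need an upper bound on orders of vanishing.

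\subsection{A zero estimate}
The proof of the next lemma follows the classical pattern for multiplicity estimates, in which a polynomial is intersected with its derivative along a vector field; compare \cite{BM}.

\begin{lem}\label{lem:zero}
If $P\in S_e$ is non-zero, then $\phi(P)\neq0$ and $\ord_T\phi(P)\leq e(e+1)/6$.
\end{lem}

\begin{proof}
Comparing coefficients by means of \eqref{rec}, we find
\[
864\,T^2\mathsf B_0'=\mathsf B_1-\mathsf B_0-144\,T\mathsf B_0,\qquad
864\,T^2\mathsf B_1'=\mathsf B_0-\mathsf B_1+144\,T\mathsf B_1.
\]
Consequently, $r$ satisfies the Riccati equation
\begin{equation}\label{riccati}
864\,T^2r'=1-r^2+288\,Tr.
\end{equation}
If $r$ were algebraic over $\qq(T)$, it would converge near $T=0$. The first differential equation would then make $\mathsf B_0'/\mathsf B_0$ convergent, and hence $\mathsf B_0$ too, which contradicts \eqref{rec}. So $r$ is transcendental, and $\phi(P)=P(r,1,T)$ is non-zero.

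Let $\partial$ be the derivation of $S$ of degree one given by
\[
\partial u=x-u^2,\qquad \partial x=-576\,w,\qquad\partial w=0.
\]
For $P\in S_e$ we have
\begin{equation}\label{derivation}
\phi(\partial P)=864\,T^2\phi(P)'-288\,e\,T\phi(P).
\end{equation}
Indeed, both sides obey the Leibniz rule on homogeneous elements. The identity is immediate for $x$ and $w$, and for $u$ it is \eqref{riccati}. In particular, $\ord_T\phi(\partial P)>\ord_T\phi(P)$.

The order is additive in products, and the function $e(e+1)/6$ is superadditive. After extending scalars to $\cc$, we may therefore assume that $P$ is irreducible, of degree $e\geq1$. Let $\nu=\ord_T\phi(P)$.

Suppose first that $P$ divides $\partial P$. Then $\partial P=cuP$ for a constant $c$. Since $r(0)=1$, comparing orders gives $c=0$. The lowest order term of \eqref{derivation} then gives $\nu=e/3\leq e(e+1)/6$.

Otherwise, $P$ and $\partial P$ are coprime. Substitute $x=y^2$ and $w=z^3$. This is a finite map, so the resulting forms in $u,y,z$ are still coprime. They define curves of degrees $e$ and $e+1$ in $\pp^2$ with no common component. Consider the two smooth formal arcs
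\[
\tau\mapsto(u:y:z)=(r(\tau^3):\pm1:\tau),
\]
which are centered at distinct points. Along either arc the two forms restrict to $\phi(P)(\tau^3)$ and $\phi(\partial P)(\tau^3)$, and both are divisible by $\tau^{3\nu}$. At each center, the local ring of the intersection of the curves thus surjects onto $\cc[[\tau]]/(\tau^{3\nu})$. B\'ezout's theorem gives $6\nu\leq e(e+1)$.
\end{proof}

\begin{lem}\label{lem:exact}
Let $d\geq1$, and let $e$ be the largest integer with $e(e+1)\leq 6d$. Then there is a polynomial $P\in S_{2e}$ with $\ord_T\phi(P)=d$.
\end{lem}

\begin{proof}
Let $O$ be the set of orders of the series $\phi(P)$, for non-zero $P\in S_e$. By Lemma \ref{lem:zero}, the map $\phi$ is injective on $S_e$, so $|O|=\dim S_e$. The same lemma shows that $O\subseteq\{0,1,\ldots,d\}$.

The dimension of $S_e$ is the number of partitions of $e$ into parts of size at most three. This is the integer nearest to $(e+3)^2/12$. Squares are congruent to $0$, $1$, $4$ or $9$ modulo $12$, so it is at least $((e+3)^2-4)/12$. By the maximality of $e$, and since both sides are even, we have $6d\leq(e+1)(e+2)-2$. As $e\geq 2$, it follows that
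\[
2|O|\geq\frac{e^2+6e+5}6>\frac{e^2+3e+6}6\geq d+1.
\]
Therefore the subsets $O$ and $d-O$ of $\{0,1,\ldots,d\}$ meet. In other words, there are $P_1,P_2\in S_e$ whose images have orders adding up to $d$. We take $P=P_1P_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eta}]
The hypothesis gives $3d-g>0$ and $(3d-g-4)^2\geq 8g+17$. The latter rearranges to $(3d-g)^2\geq 24d+1$. Let $e$ and $P$ be as in Lemma \ref{lem:exact}. Then $(2e+1)^2\leq 24d+1$, so $2e\leq 3d-g-1$. Set
\[
Q=u^{3d-g-1-2e}P\in S_{3d-g-1}.
\]
Since $r(0)=F_\mu(0)=1$, the series $F_\mu\,\phi(Q)$ has order exactly $d$. Proposition \ref{prop:eta} now gives $\eta^d=0$.
\end{proof}

\end{document}
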